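\documentclass[onecolumn,aps,12pt]{revtex4}
\usepackage{amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Complete order-$\alpha$ corrections to the structure-dependent part
of radiative $\pi e2$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The radiative corrections (RC) of relative order $\alpha$ to the
structure-dependent part of $\pi\to e\nu\gamma$ are calculated for constant
form factors, neglecting powers of the electron mass. Virtual, soft and hard
photons are all included. The hard-photon contribution to this part was
previously known only in the leading logarithmic approximation. The
distribution in the electron energy, the photon energy and their opening angle
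is obtained in closed form. The nonleading $K$-factor of the Dalitz plot, for
which the inner-bremsstrahlung value had been suggested as a substitute, is
reduced to one integral of elementary functions. It contains a term
proportional to $F_V^2-F_A^2$, which is absent at the Born and leading
logarithmic levels. The correction to the total structure-dependent width is
found analytically.
\end{abstract}

\maketitle

\section{Introduction}

The decay
\begin{equation}
\pi^-(p)\to e^-(r)+\bar\nu_e(q)+\gamma(k)
\end{equation}
and its kaon analogue are used to measure the form factors $F_V$ and $F_A$ of
the structure-dependent (SD) amplitude \cite{Bryman}. The measurements have
reached the percent level. The PIBETA rate at large electron and photon
energies has an error of $0.8\%$ \cite{PIBETA}, and the preliminary NA62 rate
for $K\to e\nu\gamma$, quoted in \cite{Boyle}, has an error of $1.3\%$.

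The RC to the SD part are known only partially. Bystritsky, Kuraev and Velicheva
\cite{BKV} extended the work of Nikitin \cite{Nikitin} on inner bremsstrahlung
(IB) by including a second hard photon. For the SD part they obtained the
leading logarithms and suggested taking the nonleading $K$-factor equal to that
of IB. Unterdorfer and Pichl \cite{UP} calculated the virtual and soft
corrections to the SD part, without hard emission. The recent lattice study
\cite{Boyle} finds that the logarithmic correction of \cite{BKV} changes the
PIBETA rates by $6$--$10\%$, and it leaves the nonlogarithmic term
undetermined. Here we calculate that term.

We set the pion mass $M=1$, denote the electron mass by $m$, and put
\begin{equation}
x=2pk,\quad y=2pr,\quad z=x+y-1,\quad E=2-x-y,\quad L_e=\ln\frac{y^2}{m^2}.
\end{equation}
A bar over a scalar means $\bar a=1-a$, and $\zeta_2=\pi^2/6$. The Born
distribution is
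\begin{equation}
\frac{d\Gamma_{SD}}{dx\,dy}=\Gamma_0\,\Phi(x,y),\qquad
\Phi=f_+^2\Phi_++f_-^2\Phi_-,\qquad \Phi_+=\xb z^2,\quad\Phi_-=\xb\yb^2 .
\label{born}
\end{equation}
Here $\Gamma_0$ is $\alpha/2\pi$ times the lowest-order $\pi\to e\nu$ width, and
$f_\pm=(F_V\pm F_A)M^2/(2mf_\pi)$. We work in QED with a pointlike pion and the
gauge-invariant local SD interaction of Appendix~\ref{appBorn}. In this theory we
keep all terms quadratic in $f_\pm$ and of relative order $\alpha$, dropping only
powers of $m$. The IB term and the IB--SD interference are not recalculated.

Section~\ref{secV} treats virtual and soft photons. Section~\ref{secH} treats
the hard photon and ends with the main results, Eqs.~(\ref{triple}) and
(\ref{dalitz}). In Section~\ref{secD} we give the total width, discuss the
accuracy and compare with earlier papers. The Appendices contain the Born
amplitude, the loop integrals and the phase-space integrations.

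\section{Virtual and soft photon corrections to the SD part}
\label{secV}

The SD vertex contains one field strength $F_{\alpha\beta}$. The one-loop
diagrams fall into three classes, according to what is attached to it:
\begin{itemize}
\item[I.] the real photon (the wave-function factors belong here);
\item[II.] a virtual photon that ends on the electron line;
\item[III.] a virtual photon that ends on the pion line.
\end{itemize}
Vacuum polarization is absorbed in the on-shell charge. We use the Feynman gauge,
a photon mass $\lambda$, and dimensional regularization with
$\Delta=2/(4-d)-\gamma_E+\ln4\pi$ at the scale $M$. There is one amplitude for
each photon helicity, so the loops amount to a replacement
$f_\pm\to f_\pm+\frac{\alpha}{4\pi}\delta f_\pm(x,y)$. The integrals are evaluated
in Appendix~\ref{appLoop}.

Class I gives
\begin{equation}
\delta f_+^{I}=f_+\Big(U+3\ln y-\tfrac32\Delta-\tfrac{11}2\Big),\qquad
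\delta f_-^{I}=f_-\Big(U+\tfrac32\Delta+\tfrac52\Big),
\label{cI}
\end{equation}
where
\begin{equation}
U=(L_e-2)\ln\lambda^2+\tfrac12L_e^2-2L_e\ln y+\tfrac12L_e+\ln y-2\Li(\yb)-\tfrac32 .
\end{equation}
Class II gives, with $B=\Delta+2-\ln(-z-i0)$,
\begin{equation}
\delta f_+^{II}=-f_+(2B+1)-f_-\frac{1+x}{3z},\qquad
\delta f_-^{II}=-f_-\Big(\tfrac23B-\tfrac29\Big).
\label{cII}
\end{equation}
The term $(1+x)/3z$ is a finite helicity flip of the photon. It is not local, so
it cannot be absorbed in the form factors. Class III gives
\begin{equation}
\delta f_\pm^{III}=f_\pm\,(g+h-\Delta-1)-f_\mp h,
\label{cIII}
\end{equation}
where
\begin{gather}
b(x)=\frac{x}{\xb}+\frac{x^2\ln x}{\xb^2},\qquad h(x)=\frac{\xb}{x}\,(g-b),
\nonumber\\
g(x)=\frac1x\int_0^xb(x')\,dx'
=\frac2x\big[\zeta_2-\Li(\xb)\big]+\Big(1+\frac1{\xb}\Big)\ln x-2 .
\end{gather}

The imaginary parts can be checked against Watson's theorem. The massless Compton
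amplitudes are $-2e^2/\cos\frac\theta2$ and $-2e^2\cos\frac\theta2$. Their lowest
partial waves have phases $-\alpha/2$ for $J=\frac12$ and $-\alpha/6$ for
$J=\frac32$, and these are the phases of (\ref{cII}). Continued to $y<0$, the
phases in (\ref{cI}) differ by $-3\alpha/4$, as do the $J=\frac32$ and
$J=\frac12$ Coulomb phases. Continued to small $x<0$, Eq.~(\ref{cIII}) gives $F_A$
the Thomson phase $-\frac23\alpha\omega/M$, where $\omega$ is the photon energy.

The constants in the sum of the three classes are
$-(\frac92\Delta+\frac{23}2)f_+$ and $-(\frac16\Delta-\frac7{18})f_-$. We absorb
them in $f_\pm$. The renormalized form factors are thus defined by
\begin{align}
\delta f_+&=f_+\big[U+3\ln y+2\ln(-z)+g+h\big]-f_-\Big[h+\frac{1+x}{3z}\Big],
\nonumber\\
\delta f_-&=f_-\big[U+\tfrac23\ln(-z)+g+h\big]-f_+h .
\label{ren}
\end{align}

Photons of energy below $\delta/2\ll1$ contribute the standard factor (Eq.~(6) of
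\cite{BKV})
\begin{equation}
\frac{\alpha}{2\pi}\Big[(L_e-2)\ln\frac{\delta^2}{\lambda^2}
+L_e-\frac12L_e^2+2-2\zeta_2\Big].
\end{equation}
The photon mass and $L_e^2$ cancel against (\ref{ren}). In units of
$\Gamma_0\,\alpha/2\pi$ the virtual and soft correction is
\begin{equation}
\Phi\Big[(L_e-1)\Big(2\ln\frac\delta y+\frac32\Big)-2\ln\delta-\ln y
-2\Li(\yb)-2\zeta_2+2\Big]+V_1,
\label{VS}
\end{equation}
\begin{align}
V_1={}&\Phi\,(g+h)+f_+^2\Phi_+(3\ln y+2\ln z)+\tfrac23f_-^2\Phi_-\ln z\nonumber\\
&-f_+f_-\Big[h\,(\Phi_++\Phi_-)+\tfrac13\xb z(1+x)\Big].
\label{V1}
\end{align}

For the next section we need the cut on the missing mass $s=(p-r-k)^2<s_0\ll1$ in
place of the energy cut. Let $\eta=\sin^2\frac\theta2$, where $\theta$ is the angle
of the soft photon to the electron. The angular weight of soft emission has
integral $2(L_e-2)$, and outside the cone $\theta\sim m$ it equals
$2\bar\eta\,d\eta/\eta$. The neutrino is at $\eta_q=\xb/(yE)$.

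A soft photon of energy $u/2$ at angle $\theta'$ to the neutrino has
$s=uE\sin^2\frac{\theta'}2$. The azimuthal mean of $\ln\sin^2\frac{\theta'}2$ is
$\ln(\eta_>\bar\eta_<)$, where $\eta_>$ and $\eta_<$ are the larger and the smaller of
$\eta$ and $\eta_q$. Changing the cut adds to the bracket in (\ref{VS}) the angular
integral of $\ln(s_0u/\delta s)$, which is
\begin{align}
&2(L_e-2)\ln\frac{s_0y}{\delta\xb}
-2\int_0^1\frac{\bar\eta\,d\eta}{\eta}\ln\frac{\eta_>\bar\eta_<}{\eta_q}\nonumber\\
&\qquad=2(L_e-2)\ln\frac{s_0y}{\delta\xb}
-2\Big[1+\ln\eta_q-\zeta_2-\Li\Big(-\frac{\yb z}{\xb}\Big)\Big].
\end{align}
Therefore
\begin{equation}
\frac{d\Gamma_{SD}(s<s_0)}{\Gamma_0\,dx\,dy}=\Phi+\frac{\alpha}{2\pi}
\Big\{\Phi\Big[(L_e-1)\Big(2\ln\frac{s_0}{\xb}+\frac32\Big)-2\ln s_0\Big]+V\Big\},
\label{lows}
\end{equation}
\begin{equation}
V=V_1+\Phi\Big[2\ln E-\ln y-2\Li(\yb)+2\Li\Big(-\frac{\yb z}{\xb}\Big)\Big].
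\label{V}
\end{equation}

\section{Emission of a second hard photon}
\label{secH}

For $\pi^-\to e^-\bar\nu_e\gamma(k_1)\gamma(k_2)$ we use the invariants
\begin{gather}
x_i=2pk_i,\quad z_i=2rk_i,\quad n_i=2qk_i,\quad c=2k_1k_2,\quad w=2rq,\nonumber\\
\sigma=n_1z_2+n_2z_1-wc,\qquad\kappa=2z_1n_2-\sigma .
\end{gather}
One photon comes from $F_{\alpha\beta}$. The other comes from the electron, the
pion or the covariant derivative. With a common factor $\sqrt2\,e$ removed, the
helicity amplitudes are (Appendix~\ref{appHard})
\begin{gather}
A^{--}=-f_+\big[\cA(1^-;2^-)+\cA(2^-;1^-)\big],\qquad
A^{++}=f_-\big[\cB(1^+;2^+)+\cB(2^+;1^+)\big],\nonumber\\
A^{-+}=-f_+\cA(1^-;2^+)+f_-\cB(2^+;1^-),
\label{hel}
\end{gather}
and $A^{+-}$ follows from $A^{-+}$ by $1\leftrightarrow2$. The first argument is
the photon from $F_{\alpha\beta}$, and
\begin{align}
\cA(1^-;2^-)&=\frac{\la r1\ra^2[rq]\la2|p|r]}{[2r]\,x_2}
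+\frac{\la12\ra\la1|2r+k_2|q]}{[2r]},&
\cA(1^-;2^+)&=\frac{\la r1\ra^2[2|p(r+k_2)|q]}{\la r2\ra\,x_2},\nonumber\\
\cB(1^+;2^+)&=\frac{[1q]^2\la rq\ra\la r|p|2]}{\la r2\ra\,x_2},&
\cB(1^+;2^-)&=\frac{[1q]^2\la2|p(r+k_2)|q\ra}{[2r]\,x_2}.
\label{AB}
\end{align}
Both form factors enter $A^{-+}$, so they interfere. The sum of the squares is
\begin{equation}
T=f_+^2T_++f_-^2T_-+f_+f_-T_0,\qquad T_\pm=F_\pm+F_\pm|_{1\leftrightarrow2}+I_\pm ,
\label{T}
\end{equation}
\begin{align}
F_+={}&\frac{\xb_1z_1^2(y+x_2)+yw(z_1+c)^2}{x_2z_2}-\frac{2z_1^2w}{x_2^2}
+\frac{z_1w(2z_1+3c)+2n_2(z_1+c)^2-c^2n_2}{z_2}\nonumber\\
&-\frac{z_1^2(1+\xb_1)+2\kappa\xb_2+x_1w(c+2z_1)}{x_2}-2n_1(2c+z_1)-4cw,\\
F_-={}&n_1^2\Big[\frac{(\xb_1+y-z_1)y+\xb_1x_2}{x_2z_2}-\frac{1+\xb_1+y}{x_2}
-\frac{2w}{x_2^2}\Big],\\
I_+={}&\frac{c^2\sigma}{z_1z_2}+\frac{w(y\sigma-2\yb z_1z_2)}{x_1x_2},\\
I_-={}&w\sigma\Big[\frac{y}{z_1z_2}-\frac1{z_1x_2}-\frac1{z_2x_1}
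+\frac{1+\yb}{x_1x_2}\Big]+\frac{2w\yb n_1n_2}{x_1x_2},\\
T_0={}&\sigma\Big[\frac{\bar n_2\xb_1}{x_1z_2}+\frac{\bar n_1\xb_2}{x_2z_1}\Big]
-\frac{2(n_2-n_1)(n_2z_1-n_1z_2)+\sigma(1+w+c)}{x_1x_2}.
\label{T0}
\end{align}

As in \cite{BKV}, the registered photon is $k_1$, with $x_1=x$, and either photon
may play this role. Other selection rules can be imposed on $T$ before
integration. The missing mass $s=n_2$ fixes the electron--photon angle:
\begin{equation}
z_1=z+s=xy\sin^2\frac{\theta_{e\gamma}}2,\qquad\max(0,-z)<s<\xb\yb .
\end{equation}
Factorization of the phase space gives
$d\Gamma=\Gamma_0\frac\alpha{2\pi}\la T\ra\,dx\,dy\,ds$. Here $\la\cdots\ra$ is the
average over the direction of $k_2$ in the rest frame of $k_2+q$. Put $u=x_2$,
$v=z_2$ and $\rho=\xb-s$. Then
\begin{equation}
n_1=\yb-u+v,\quad c=u-v-s,\quad w=\rho-v,\quad\sigma=sy-\rho u+(E-2s)v .
\label{subs}
\end{equation}
Thus $T$ is a finite sum of monomials $u^iv^j$ with $i\ge-2$ and $j\ge-1$. For
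$j=-1$ only $-1\le i\le3$ occur.

The variable $v$ is uniform on $[0,\rho]$. At $v=0$ the photon is collinear with the
electron, and
\begin{equation}
u=u_c=\frac{sy}{\rho},\qquad vT=\Phi(x,\tau)P(\xi),\qquad
\xi=\frac\rho\xb,\quad\tau=\frac y\xi,\quad P(\xi)=\frac{1+\xi^2}{1-\xi}.
\end{equation}
Choose $m^2\ll v_0\ll1$. The region $v>v_0$ gives
$\Phi(x,\tau)P(\xi)\rho^{-1}\ln(\rho/v_0)+\la T\ra_+$, where the subscript means
that $1/v$ is a plus distribution on $[0,\rho]$. In the region $v<v_0$ the electron
mass matters, and the quasireal electron method \cite{BFK} gives
\begin{equation}
\frac{d\tau}\tau\,\Phi(x,\tau)\Big[P(\xi)\Big(\ln\frac{v_0y}{u_cm^2}-1\Big)+1-\xi\Big],
\qquad\frac{d\tau}\tau=\frac{ds}\rho .
\label{qre}
\end{equation}
The parameter $v_0$ cancels in the sum. With $\Lambda=\ln(sy^2/\rho^2)$ we obtain,
for $s>0$,
\begin{equation}
\boxed{\;\frac{d\Gamma_{SD}}{dx\,dy\,ds}=\Gamma_0\frac\alpha{2\pi}
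\Big\{\frac{\Phi(x,\tau)}\rho\big[P(\xi)(L_e-1-\Lambda)+1-\xi\big]+\la T\ra_+\Big\}.\;}
\label{triple}
\end{equation}

All the averages are elementary (Appendix~\ref{appHard}). Put $d_1=E-2u_c$ and
$d_2=u_c(E-u_c)-s$. Those with $j=-1$ follow from $\la1/v\ra_+=0$ and
\begin{equation}
\Big\la\frac1{uv}\Big\ra_+=\frac\Lambda{sy},\qquad
\Big\la\frac{(u-u_c)^n}v\Big\ra=\frac1\rho\Big\{d_1,\ \frac{d_1^2}2+d_2,\
\frac{d_1^3}3+d_1d_2\Big\}\quad(n=1,2,3).
\label{av1}
\end{equation}
For $j\ge0$, put $D=\sqrt{E^2-4s}$ and $u_\pm=(E\pm D)/2$. Then
\begin{equation}
\la u^iv^j\ra=\frac1D\int_{u_-}^{u_+}u^i\mu_j(u)\,du,
\label{av2}
\end{equation}
where the polynomials $\mu_j$ are given by $\mu_0=1$ and
\begin{gather}
(j+1)D^2\mu_{j+1}=(2j+1)Q\,\mu_j-j(sy-\rho u)^2\mu_{j-1},\nonumber\\
Q=s(Ey-2\rho)+u(E\rho-2sy).
\label{rec}
\end{gather}
Hence $\la T\ra_+$ is linear in $\Lambda$ and $D^{-1}\ln(u_+/u_-)$, with rational
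coefficients.

Equations (\ref{lows}) and (\ref{triple}) give the rate for any cuts on $x$, $y$ and
$\theta_{e\gamma}$ that exclude $\theta_{e\gamma}=0$. This includes the region
$x+y<1$, which is empty in the Born approximation.

For $x+y>1$ the angle cannot vanish, and we may integrate over all $s$. As $s\to0$,
the coefficient of $1/(uv)$ in $T$ tends to $2y\Phi$ and that of $1/u^2$ tends to
$-2\Phi+O(v)$, while $\la1/u^2\ra=1/s$. The braces in (\ref{triple}) therefore behave
as $2\Phi(L_e-2)/s$, and $s_0$ cancels against (\ref{lows}). The Dalitz distribution is
\begin{equation}
\boxed{\;\frac{d\Gamma_{SD}}{\Gamma_0\,dx\,dy}=\Phi+\frac\alpha{2\pi}
\Big[(L_e-1)\int_y^1\frac{d\tau}\tau P_+\Big(\frac y\tau\Big)\Phi(x,\tau)
+\Phi\,K_{SD}\Big],\;}
\label{dalitz}
\end{equation}
where $P_+$ is the plus distribution of $P$ and
\begin{equation}
\Phi K_{SD}=V-2\Phi\ln(\xb\yb)+\int_0^{\xb\yb}ds\,
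\Big\{\frac{\Phi(x,\tau)}\rho\big[1-\xi-P(\xi)\Lambda\big]+\la T\ra_++\frac{2\Phi}s\Big\}.
\label{K}
\end{equation}
Here $\Phi$ without arguments means $\Phi(x,y)$. The integrand is $O(\ln s)$ at small
$s$, so the integral converges.

\section{Discussion}
\label{secD}

The mass logarithm cancels in the total width, as the Kinoshita--Lee--Nauenberg
theorem \cite{KLN} requires. Counting each decay once, we find
(Appendix~\ref{appWidth})
\begin{equation}
\Gamma_{SD}=\frac{\Gamma_0}{60}\Big[f_+^2+f_-^2
+\frac\alpha{2\pi}\big(a_+f_+^2+a_-f_-^2+a_0f_+f_-\big)\Big],
\label{width}
\end{equation}
\begin{equation}
a_+=-\frac{437}{1080}-\frac{4\pi^2}9,\qquad
a_-=\frac{2149}{1080}-\frac{4\pi^2}9,\qquad
a_0=\frac{991}{216}-\frac{5\pi^2}9 .
\label{as}
\end{equation}
Numerically, $a_+=-4.79$, $a_-=-2.40$ and $a_0=-0.90$.

These numbers refer to the form factors defined by (\ref{ren}). A different
ultraviolet prescription changes $f_\pm$ by constant $O(\alpha)$ linear combinations
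of $f_+$ and $f_-$. It therefore adds to $\Phi K_{SD}$ only constant multiples of
$\Phi_+$ and $\Phi_-$, and relations between observables are unchanged. To connect
$f_\pm$ with the form factors of pure QCD one needs the short-distance factor
\cite{Sirlin} and hadronic $O(\alpha)$ constants. We have not calculated those
constants.

The $f_+^2$ term is largest at the edge $y\to1$. There the integral in (\ref{K}) is
$O(\yb\ln\yb)$, so that at fixed $x$
\begin{gather}
K_{SD}=-2\ln\yb+k_+(x)+\frac{f_-}{f_+}k_0(x)+O(\yb\ln\yb),\nonumber\\
k_+=2\ln x+g+h,\qquad k_0=-h-\frac{1+x}{3x}.
\label{edge}
\end{gather}
Values of $k_+$ and $k_0$ are given in Table~\ref{tabK}. At $y=0.95$ the first term
alone is a correction of $0.7\%$. For $f_-/f_+\simeq0.42$ \cite{UP}, the other two
change the shape by $0.4\%$ between $x=1/4$ and $x=1$. These effects are comparable
with the PIBETA error.

Our calculation is complete within the theory stated in the Introduction. It omits
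pion loops, the momentum dependence of the form factors and independent two-photon
couplings. The measured $x$-dependence of $f_\pm$ can be kept in the first two terms
of (\ref{dalitz}), which hold for any Born distribution. Its effect on $K_{SD}$ is
expected to be of relative order $M^2/m_\rho^2\simeq3\%$ for the pion. The formulas
apply to $K\to e\nu\gamma$ as well, but this uncertainty is then about ten times
larger. Higher leading logarithms can be added with the electron structure function,
as in \cite{BKV}.

We finally compare with the earlier papers. The logarithmic term of (\ref{dalitz})
agrees with \cite{BKV}. The choice $K_{SD}=K_{IB}$ suggested there cannot hold, since
(\ref{edge}) depends on $f_-/f_+$ and $K_{IB}$ does not. The dependence is not removed
by a change of prescription, because $k_0$ is not constant.

The virtual and soft SD corrections were first calculated in \cite{UP}. That work
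includes $\rho$ exchange for the virtual photon, which we omit. It does not include
the hard photon, which is needed for a measurement that accepts a second photon. The
simulation method of \cite{Gatti} accounts for additional photons by soft-photon
exponentiation. Equation~(\ref{K}) supplies the SD part of the remainder
$O(\alpha^2L_e^0)$ in Eq.~(14) of \cite{Boyle}.

\appendix

\section{Born amplitude}
\label{appBorn}

Let $\varphi$ be the pion field and $\hat F=F_{\alpha\beta}\gamma^\alpha\gamma^\beta$.
The SD interaction is
\begin{equation}
{\cal L}_{SD}\propto\bar e\,\big(f_+\hat F\gamma^\mu+f_-\gamma^\mu\hat F\big)\nu_L\;
iD_\mu\varphi+\text{h.c.}
\end{equation}
The anticommutator of $\hat F$ and $\gamma^\mu$ carries $F_V$, and the commutator
carries $F_A$. For a pion of momentum $p'$ we normalize the vertex as
\begin{equation}
G(p')=\frac1{\sqrt2}\big(f_+\hat\e\hat k\hat p'+f_-\hat p'\hat\e\hat k\big),
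\end{equation}
where $\e$ is the polarization vector of the outgoing photon.

We use the standard helicity spinors \cite{XZC}, with $\la ij\ra[ji]=2k_ik_j$,
$\bar u_e=\la r|$ and $v_\nu=|q]$. With reference momentum $r$,
\begin{equation}
\hat\e^-=\frac{\sqrt2}{[kr]}\big(|k\ra[r|+|r]\la k|\big),\qquad
\hat\e^+=\frac{\sqrt2}{\la rk\ra}\big(|r\ra[k|+|k]\la r|\big).
\label{pol}
\end{equation}
Then $\hat\e^-\hat k=-\sqrt2\,|k\ra\la k|$ and $\hat\e^+\hat k=\sqrt2\,|k][k|$. The Born
amplitudes are
\begin{equation}
A^-=-f_+\la rk\ra\la k|p|q]=f_+\la rk\ra^2[rq],\qquad
A^+=f_-\la r|p|k][kq]=-f_-\la rq\ra[kq]^2 ,
\end{equation}
and $|A^-|^2+|A^+|^2=\Phi$.

\section{Loop integrals}
\label{appLoop}

All results are in units of $\alpha/4\pi$, and the measure is $d^dl/(i\pi^{d/2})$. We
write $(0)=l^2-\lambda^2$ and $(k')=(k'-l)^2-m'^2$, where $m'$ is the mass of the line.
Open indices are contracted with the vertex in four dimensions.

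\emph{Class I.} We need $\la e|\bar e\,iD_\mu\varphi|\pi\ra$, whose tree value is
$\bar up_\mu$. The triangle diagram is
\begin{equation}
\int\frac{\bar u\,[2y-2\hat p\hat l+(r)]\,(p-l)_\mu}{(0)(p)(r)} .
\end{equation}
Put $p_t=tp+\bar tr$ and $\ell=-y\ln y/\yb$. For $m\to0$ one has $p_t^2=t(y+t\yb)$
away from $t=0$, and
\begin{equation}
\int_0^1\frac{dt}{p_t^2}=\frac{L_e}y,\qquad
\int_0^1\frac{t\,dt}{p_t^2}=\frac\ell y,\qquad
\int_0^1dt\,\ln p_t^2=\ell-2 .
\end{equation}
The scalar, vector and tensor triangle integrals are
\begin{gather}
2yC_0=-y\int\frac{dt}{p_t^2}\ln\frac{p_t^2}{\lambda^2}
=L_e\ln\lambda^2+\tfrac12L_e^2-2L_e\ln y-2\Li(\yb),\nonumber\\
C^\mu=-\int dt\,\frac{p_t^\mu}{p_t^2},\qquad
C^{\mu\nu}=-\frac12\int dt\,\frac{p_t^\mu p_t^\nu}{p_t^2}
+\frac{g^{\mu\nu}}4(\Delta+3-\ell).
\end{gather}
The scalar integral agrees with $J_{012}$ of \cite{BKV}. Using
$\bar u\hat p\hat p_t=(y+t\yb)\bar u$, the triangle becomes $\bar u$ times
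\begin{equation}
\Big[2yC_0+2L_e-2\ln y+2\ell+\frac{\Delta+1}2\Big]p_\mu
+(L_e+\ln y+1-2\ell)\,r_\mu+\frac{\Delta+3-\ell}2\,\hat p\gamma_\mu .
\end{equation}
The photon from $D_\mu$ gives $-(\Delta-\ln m^2+3)r_\mu$ when it ends on the electron,
and $-\frac12(3\Delta+7)p_\mu$ when it ends on the pion. The wave-function factors give
$(\frac12\Delta+\frac32\ln m^2-2-2\ln\lambda^2)p_\mu$.

In the $f_+$ vertex the structures $(p_\mu,r_\mu,\hat p\gamma_\mu)$ give $(1,1,0)$ times
the Born amplitude. In the $f_-$ vertex they give $(1,0,4)$ times it. This yields
(\ref{cI}).

\emph{Class II.} The matrix element $\la e|F_{\alpha\beta}\bar e|0\ra$ vanishes as
$m\to0$, so the real photon must be emitted by the electron. We need
$X_{\alpha\beta}=\la e\gamma|F_{\alpha\beta}\bar e|0\ra$, whose tree value is
$\bar u\,k_{[\alpha}\e_{\beta]}$. With $k'=r+k$, the two diagrams are
\begin{equation}
X_{\alpha\beta}=\bar u\int\Big\{
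\frac{\hat\e\hat k'\,l_{[\alpha}\gamma_{\beta]}(\hat k'-\hat l)}{z\,(0)(k')}
+\frac{l_{[\alpha}\gamma_{\beta]}(\hat r-\hat l)\hat\e(\hat k'-\hat l)}{(0)(r)(k')}\Big\}.
\end{equation}
They are finite at $m=0$. In the triangle, let $t_0$ and $t_2$ be the Feynman parameters
of $(0)$ and $(k')$. The shift is $l\to l+\bar t_0r+t_2k$, and the denominator is
$-t_0t_2z$. The divergent integrals are
\begin{equation}
\frac12\int dt_0\,dt_2\,\big[\Delta-\ln(-t_0t_2z)\big]\{t_{0,2},\ \bar t_{0,2}\}
=\{B_1,B_2\}=\Big\{\frac B{12}+\frac1{18},\ \frac B6+\frac7{36}\Big\}.
\end{equation}

Contract $X_{\alpha\beta}$ with a bivector whose matrix is $\hat\omega=|n\ra\la n|$ for
the $f_+$ vertex, or $\hat\omega=|n][n|$ for the $f_-$ vertex. The spinor $n$ is
arbitrary. The tree value becomes $\frac14\mathrm{tr}(\hat\omega\hat\e\hat k)\,\la r|$.
For $\e r=0$ the loops give
\begin{align}
X=\la r|\Big\{&-\Big(\frac B{12}-\frac1{36}\Big)\hat\e\,[\hat k',\hat\omega]
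-2B_1\hat\e\hat k'\hat\omega
+\frac{\mathrm{tr}(\hat\omega\hat r\hat k)}{4z}\,\hat\e\hat k
+\frac12[\hat Y,\hat\omega]\hat\e\nonumber\\
&+2\hat\omega\hat\e(B_1\hat r+B_2\hat k)-B_1[n|(\hat r-\hat k)\hat\e|n]\Big\},
\end{align}
where $Y=(\frac5{18}-\frac B3)r+(\frac29-\frac B6)k$. The last term is present for the
$f_-$ vertex only. Substituting (\ref{pol}) gives
\begin{align}
X(f_+,\e^-)&=-\sqrt2\Big\{\Big(\frac B2+\frac13\Big)\la nr\ra\la kn\ra\la k|
-\Big(\frac B4+\frac1{12}\Big)\la nk\ra\la kn\ra\la r|\Big\},\nonumber\\
X(f_-,\e^+)&=\sqrt2\Big(\frac1{18}-\frac B6\Big)[nk][kn]\la r|,\\
X(f_-,\e^-)&=-\frac{\sqrt2\,\la rk\ra}{12\,[kr]}\,[rn]\big([nr]\la r|+2[nk]\la k|\big),
\nonumber
\end{align}
and $X(f_+,\e^+)\propto\la nr\ra\la rn\ra\la r|$. The two vertices convert these into
amplitudes by the rules
\begin{align}
\la ni\ra\la jn\ra\la l|&\to\sqrt2f_+\big(\la li\ra\la j|p|q]+\la lj\ra\la i|p|q]\big),
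\nonumber\\
[ni][jn]\la l|&\to\sqrt2f_-\big(\la l|p|i][jq]+\la l|p|j][iq]\big),
\end{align}
whose normalization is fixed by the tree values. The structure $X(f_+,\e^+)$ gives zero.
The other three give (\ref{cII}), where we use $\la k|p|r][kq]=\yb\,[rq]$.

\emph{Class III.} Write
$F^{\mu\nu}D_\mu\varphi=D_\mu(F^{\mu\nu}\varphi)-(\partial_\mu F^{\mu\nu})\varphi$. The
last term is absent for the dual tensor. It cancels the photon propagator and leaves a
tadpole proportional to $D^\nu\varphi$. This only renormalizes $f_\pi$, whose amplitude
vanishes as $m\to0$.

It remains to find $Z=\la\gamma|F\varphi|\pi\ra$, whose tree value is $k\wedge\e$, and to
contract it or its dual with $W=p-k$. In the gauge $\e p=0$ only the seagull and triangle
diagrams survive:
\begin{equation}
Z=\int\frac{2\,l\wedge\e}{(0)(W)}+\int\frac{4\,(l\e)\,l\wedge p}{(0)(p)(W)}
=(\Delta+1-b)\,W\wedge\e-(\Delta+1-g)\,p\wedge\e .
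\end{equation}
The first coefficient is $2\int_0^1t\,dt\,[\Delta-\ln(t^2+xt\bar t)]$. The second is the
same integral with $x\to t'x$, averaged over $0<t'<1$. Thus
$Z=(g-\Delta-1)\,k\wedge\e+(g-b)\,W\wedge\e$.

The term $W\wedge\e$ drops out of the dual contraction. In the direct contraction it
equals $2\xb/x$ times the tree value. Hence $\delta F_V/F_V=g-\Delta-1$ and
$\delta F_A/F_A=g-\Delta-1+2h$, which is (\ref{cIII}).

\section{Hard photon amplitudes and angular averages}
\label{appHard}

With $G$ built from photon 1, the emission of photon 2 gives
\begin{equation}
e\,\la r|\Big\{\frac{\hat\e_2(\hat r+\hat k_2)}{z_2}G(p)
-\frac{2p\e_2}{x_2}G(p-k_2)-G(\e_2)\Big\}|q].
\end{equation}
This vanishes for $\e_2\to k_2$. Since $G$ is linear, the braces equal
$SG(p)+\hat\e_2\hat k_2G(p)/z_2+G(N)$, with $S=2r\e_2/z_2-2p\e_2/x_2$ and
$N=2(p\e_2)k_2/x_2-\e_2$. After division by $\sqrt2$, the quantities $S$,
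$\la r|\hat\e_2\hat k_2/z_2$ and $\la i|N|j]$ are respectively
\begin{align}
\e_2^+:&\qquad-\frac{\la r|p|2]}{\la r2\ra x_2},\qquad0,\qquad
\frac{\la i|p|2][2j]}{x_2};\nonumber\\
\e_2^-:&\qquad-\frac{\la2|p|r]}{[2r]x_2},\qquad-\frac{\la2|}{[2r]},\qquad
\frac{\la i2\ra\la2|p|j]}{x_2}.
\end{align}
Momentum conservation and the Schouten identity then give (\ref{AB}). One uses in
particular $\la i|p|l]\la j|p|n]-\la j|p|l]\la i|p|n]=-\la ij\ra[ln]$.

For the squares we use $|\la r|p|2]|^2=yx_2-z_2$ and the quantity
$\chi=\la2|q|1]\la1|r|2]$, which satisfies $2\,\mathrm{Re}\,\chi=\sigma$ and
$|\chi|^2=n_1n_2z_1z_2$. Then
\begin{gather}
\frac{|\cA(1^-;2^+)|^2}{z_1^2}=\frac{|\cB(1^+;2^-)|^2}{n_1^2}
=\frac{\xb_1(y+x_2)}{x_2z_2}-\frac{1+\xb_1}{x_2}-\frac w{x_2^2},\nonumber\\
|\cB(1^+;2^+)|^2=\frac{n_1^2w(yx_2-z_2)}{z_2x_2^2},
\end{gather}
\begin{align}
|\cA(1^-;2^-)|^2={}&\frac{yw(z_1+c)^2}{x_2z_2}-\frac{z_1^2w}{x_2^2}
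+\frac{c(4z_1w+cn_2+2\kappa)+z_1\kappa+z_1w(2z_1-c)}{z_2}\nonumber\\
&-\frac{\kappa(z_1+n_1)+w[(c+2z_1)(c+n_1)+z_1(2z_1-c)]}{x_2}.
\end{align}
The interference terms are
\begin{align}
2\,\mathrm{Re}\,\cA(1^-;2^-)\cA(2^-;1^-)^*={}&I_+-8cw
-\Big\{\frac{(2cw-\kappa)(z_1+2c)}{z_2}\nonumber\\
&\quad+\frac{\kappa(z_1+n_1+2w)+2z_1cw}{x_2}+(1\leftrightarrow2)\Big\},\\
2\,\mathrm{Re}\,\cB(1^+;2^+)\cB(2^+;1^+)^*={}&
\frac{2w\,\mathrm{Re}\,[\chi(yn_1n_2-\yb\chi)]}{x_1x_2z_1z_2}=I_-,\\
2\,\mathrm{Re}\,\cA(1^-;2^+)\cB(2^+;1^-)^*={}&
\frac{2\,\mathrm{Re}\,[(n_2\bar n_1-\chi)(n_2z_1z_2-\bar n_2\chi)]}{x_1x_2z_2}.
\end{align}
Adding these according to (\ref{hel}) gives (\ref{T})--(\ref{T0}).

A test point that can be worked by hand is $|r\ra=(1,0)$, $|q\ra=(0,\sqrt3)$,
$|1\ra=(2,1)$, $|2\ra=(1+i,2)$. It has $M^2=36$ and
$(w,z_1,z_2,n_1,n_2,c)=(3,1,4,12,6,10)$. With $M$ restored, the amplitudes and the scalar
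formulas both give $T_+=4158.96$, $T_-=1008.20$ and $T_0=431.06$.

For the averages, take the polar axis along $r$ in the rest frame of $k_2+q$. With
$t=v/\rho$,
\begin{equation}
u=u_c+d_1t+2\sqrt{d_2t\bar t}\,\cos\phi .
\end{equation}
Averaging powers of this expression gives the second formula in (\ref{av1}). The first
follows from
\begin{equation}
\int_0^1\frac{dt}t\Big[\frac1{\sqrt{(u_c+d_1t)^2-4d_2t\bar t}}-\frac1{u_c}\Big]
=\frac1{u_c}\ln\frac{u_c^2}s .
\end{equation}
If the axis is taken along $p$, then $u$ is uniform on $[u_-,u_+]$. At fixed $u$ the
density of $v$ is proportional to ${\cal G}^{-1/2}$, where
\begin{equation}
{\cal G}=4n_1n_2z_1z_2-\sigma^2=-D^2v^2+2Qv-(sy-\rho u)^2 .
\end{equation}
The identity $\int dv\,\partial_v(v^j\sqrt{\cal G})=0$ gives the recurrence (\ref{rec})
for the moments $\mu_j$ of $v$.

\section{Total width}
\label{appWidth}

Let $\int d\Omega\,F=\int dx\,dy\,ds\,\la F\ra$. This measure is symmetric in the four
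final particles. Including the factor $\frac12$ for identical photons, the real
contribution is the integral of $F_\pm+\frac12I_\pm$ for $f_\pm^2$ and of $\frac12T_0$
for $f_+f_-$. Only $F_\pm$ are singular, and only in the variables of photon 2.

\emph{The terms $F_\pm$.} We first average over $k_1$ in the rest frame of $W=k_1+q$,
where $W^2=n_1$. Write $(ab)=2a\cdot b$ and $a_W=(aW)$. Then
\begin{gather}
\overline{(ak_1)}=\frac{a_W}2,\qquad
\overline{(ak_1)(bk_1)}=\frac{a_Wb_W}3-\frac{n_1(ab)}6,\nonumber\\
\overline{(ak_1)(bk_1)(ck_1)}=\frac{a_Wb_Wc_W}4
-\frac{n_1}{12}\big[(ab)c_W+(ac)b_W+(bc)a_W\big].
\end{gather}
With $R=y-v$, $S=u-v$ and $n=n_1$, this gives
\begin{align}
12\overline{F}_+={}&\frac{2R^2(R+S)^2}{uv}+\frac{(R+S)^2(2R+S)}v-\frac{2R^3}{u^2}
+\frac{8v\bar u(R+2n)-6nR^2-2n^2v}u\nonumber\\
&-\big(6nR+8R\bar u+24nS+8RS+8nv\big),\label{Fp}\\
\overline{F}_-={}&n^2\Big[\frac{R^2}{uv}+\frac{R+u/2}v+\frac{R-1}u+\frac12
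-\frac R{u^2}\Big].\label{Fm}
\end{align}
Put $v=ut$, $n=\bar u\bar t\beta$, $R=\bar u(1-\bar t\beta)$ and $S=u\bar t$. The region
is then $\delta<u<1$, $0<t,\beta<1$, with measure $u\bar u\bar t\,du\,dt\,d\beta$.

Let $N_\pm$ be the integral of $\overline F_\pm$ with $1/t$ treated as a plus
distribution. It reduces to beta functions and to
$\int_0^1dt\,(\bar t^{\,j}-1)/t=-\sum_{i\le j}1/i$. The five terms of (\ref{Fp}) and of
(\ref{Fm}) give, in order,
\begin{align}
12N_+&=\Big(\frac{2\ln\delta}{25}-\frac{353}{4500}\Big)-\frac{13}{40}
+\Big(\frac{2\ln\delta}5+\frac56\Big)+\frac{13}{600}-\frac{13}{40},\nonumber\\
N_-&=\frac{47}{1800}\Big(\ln\delta+\frac{137}{60}\Big)-\frac1{30}-\frac{17}{1200}
+\frac1{480}+\frac1{30}\Big(\ln\delta+\frac{25}{12}\Big).
\end{align}
Hence $60N_+=\frac{12}5\ln\delta+\frac{1139}{1800}$ and
$60N_-=\frac{107}{30}\ln\delta+\frac{4517}{900}$.

The pole at $t=0$ combines with (\ref{qre}). The result is the Born electron spectrum
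convolved with $P(\xi)(L_e-1-\ln y)+1-\xi$, for $u>\delta$. We add (\ref{VS}) and use
$\int_0^1P_+d\xi=0$ and $\int_0^1P\ln\xi\,d\xi=\frac54-2\zeta_2$. The electron mass
cancels, leaving
\begin{align}
a_\pm={}&\frac{15}4-4\zeta_2
+\Big\la-2(1-\ln y)\ln\delta+\frac12\ln y-2\ln^2y-2\Li(\yb)+v_\pm\Big\ra_\pm\nonumber\\
&+60N_\pm+30\int d\Omega\,I_\pm .
\label{apm}
\end{align}
Here $\la\cdots\ra_\pm$ is the average over the Dalitz plot with weight $60\Phi_\pm$, and
\begin{equation}
v_+=g+h+3\ln y+2\ln z,\qquad v_-=g+h+\tfrac23\ln z .
\end{equation}
The averages are listed in Table~\ref{tabB}. They show that $\ln\delta$ cancels in
(\ref{apm}). The $f_+f_-$ term of (\ref{V1}) gives
\begin{equation}
a_0=\frac{19}{108}-\frac43+30\int d\Omega\,T_0 .
\label{a0}
\end{equation}

\emph{Interference terms with a denominator $z_i$.} By symmetry we may take this
denominator to be $z_2=v$. Equation (\ref{subs}) and the angular parametrization of
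Appendix~\ref{appHard} give
\begin{equation}
\Big\la\frac\sigma v\Big\ra=\frac{2sz_1}\rho,\qquad
\Big\la\frac{w\sigma}v\Big\ra=sz_1,\qquad
\Big\la\frac{c^2\sigma}v\Big\ra=\frac23\Big(\frac{sz_1}\rho\Big)^3 .
\end{equation}
Substitute $z_1=xt$ and $s=\xb(1-t-t')$, so that $\rho=\xb(t+t')$ and $y=t+\xb t'$. The
measure is $x\xb\,dx\,dt\,dt'$ with $t,t'>0$ and $t+t'<1$. These terms contribute
$\frac1{360}$, $-\frac1{720}$ and $\frac7{360}$ to the integrals of $I_+$, $I_-$ and
$T_0$ respectively.

\emph{Interference terms with the denominator $x_1x_2$.} We average over $r$ in the rest
frame of $r+q$, using the same tensor formulas. The terms become
\begin{align}
I_+:&\quad\frac w3\Big[w-2c+\frac{2c(c-w)}{x_1x_2}\Big],\qquad\qquad
I_-:\quad\frac w3\Big[3-2w+c-\frac{c(3+c-w)}{x_1x_2}\Big],\nonumber\\
T_0:&\quad-\frac13\Big[1+w+c-\frac{c(1+w+c+2w^2+2wc)}{x_1x_2}\Big].
\end{align}
The remaining measure is $dx_1dx_2dc$, with $w=c-x_1-x_2+1$ and
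$\max(0,x_1+x_2-1)<c<x_1x_2$. For $F=1,\ c,\ w,\ w^2,\ wc$ respectively,
\begin{align}
\int d\Omega\,F&=\frac1{12},\quad\frac1{72},\quad\frac1{72},\quad\frac1{240},\quad
\frac1{720};\\
\int d\Omega\,\frac{cF}{x_1x_2}&=\frac78-\frac{\zeta_2}2,\quad
\frac{\zeta_2}3-\frac{29}{54},\quad\frac{61}{216}-\frac{\zeta_2}6,\quad
\frac{241}{1728}-\frac{\zeta_2}{12},\quad\frac{\zeta_2}{12}-\frac{235}{1728}.\nonumber
\end{align}
In the second line the lower limit of $c$ is handled with
$\int_t^1dx_1/[x_1(1+t-x_1)]=-2\ln t/(1+t)$, where $t=x_1+x_2-1$.

Adding the two kinds of terms, we get
\begin{equation}
30\int d\Omega\,I_+=30\int d\Omega\,I_-=\frac{10}3\zeta_2-\frac{1169}{216},\qquad
30\int d\Omega\,T_0=\frac{1241}{216}-\frac{10}3\zeta_2 .
\end{equation}
Substitution in (\ref{apm}) and (\ref{a0}) gives (\ref{as}).

\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|}
\hline
$x$ & $0.25$ & $0.50$ & $0.75$ & $1$\\
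\hline
$k_+$ & $-2.92$ & $-1.35$ & $-0.40$ & $0.29$\\
$k_0$ & $-1.42$ & $-0.86$ & $-0.72$ & $-0.67$\\
\hline
\end{tabular}
\caption{The functions in the edge formula (\ref{edge}).}
\label{tabK}
\end{table}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
weight & $\ln y$ & $\ln^2y$ & $\Li(\yb)$ & $\ln z$ & $g$ & $h$\\
\hline
$60\Phi_+$ & $-1/5$ & $2/25$ & $\zeta_2-5269/3600$ & $-47/60$ & $229/1080$ & $-19/216$\\
$60\Phi_-$ & $-47/60$ & $1489/1800$ & $\zeta_2-3739/3600$ & $-137/60$ & $229/1080$ &
$-19/216$\\
\hline
\end{tabular}
\caption{Averages over the Born Dalitz plot used in (\ref{apm}) and (\ref{a0}).}
\label{tabB}
\end{table}

\end{document}
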